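\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Fol}{\textnormal{F{\o}l}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp constants in the Coulhon--Saloff-Coste\\ and Varopoulos inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the best universal constants in three inequalities which turn the
volume growth of a finitely generated group into analytic information. First, we
show that the optimal constant in the Coulhon--Saloff-Coste isoperimetric
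inequality is $2$, which answers a question of Pittet and Stankov. Next, for groups
of exponential growth and $1\le p<\infty$, we prove an $\ell^p$ Faber--Krahn
inequality whose constant is that of an interval. Finally, we obtain the sharp form
of Varopoulos' bound on return probabilities,
\[
 \mu^{*n}(e)\le \exp\Big(-\big(\tfrac32-o(1)\big)\big(\pi\alpha_2(\mu)\big)^{2/3}n^{1/3}\Big).
\]
Here $\alpha_2(\mu)$ is the least growth rate of a weighted word metric normalized
by $\mu$. For simple random walk on an edge-transitive Cayley graph it can be
replaced by the usual growth rate. Lamplighter groups attain all of these constants.
\end{abstract}

\section{Introduction}

The principle that a group with large balls must satisfy strong functional
inequalities goes back to Varopoulos. Let $G$ be an infinite group with a finite
symmetric generating set $S$, and let $V(r)$ be the number of elements of word
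length at most $r$. We write
\[
 \alpha:=\lim_{r\to\infty}\frac{\log V(r)}{r},\qquad
 \Phi(v):=\min\{r\ge 0: V(r)>v\},
\]
and we say that $G$ has \emph{exponential growth} if $\alpha>0$. In that case,
Varopoulos' theorem \cite{Var,HSC} states that every symmetric probability measure
$\mu$ with support $S$ satisfies
\begin{equation}\label{eq:var}
 \mu^{*n}(e)\le C\exp(-c\,n^{1/3})
\end{equation}
for some $c,C>0$. The geometric counterpart of \eqref{eq:var} is the isoperimetric
inequality of Coulhon and Saloff-Coste \cite{CSC}, which holds on every infinite
group. It says that there are $c>0$ and $A\ge1$ such that
\begin{equation}\label{eq:csc}
 \frac{|\partial\Omega|}{|\Omega|}\ge\frac{c}{\Phi(A|\Omega|)}
\end{equation}
for all finite non-empty $\Omega\subseteq G$, where
$\partial\Omega:=\{x\in\Omega: xs\notin\Omega\text{ for some }s\in S\}$.

Neither estimate can be improved in order of magnitude. This paper is about the
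constants. Following \cite{PS}, let $C(G,S)$ be the supremum of all $c$ for which
\eqref{eq:csc} holds with some $A$. We consider the following problems.

\medskip\noindent
Question 1 (Pittet and Stankov \cite{PS}): What is the infimum of $C(G,S)$ over all
pairs $(G,S)$?

\medskip\noindent
Question 2: In terms of the growth rate, how small can the $\ell^p$ norm of the
gradient be for a normalized function supported on $v$ points?

\medskip\noindent
Question 3: In terms of the growth rate, what is the best constant $c$ in
\eqref{eq:var}?

\subsection{Previous Results}

Coulhon and Saloff-Coste proved \eqref{eq:csc} with $c=1/(4|S|)$ and $A=2$. A mass
transport argument of Gromov \cite[Chapter 6]{Gro} gives $c=1/2$. Santos Correia and
Troyanov \cite{ST} refined this argument to $c=1-1/A$, so that $C(G,S)\ge1$. In the
other direction, Stankov \cite{Sta} showed that $C(G,S)\le2$ for the lamplighter
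group with the switch-walk-switch generators. Pittet and Stankov \cite{PS} recorded
the resulting bounds
\[
 1\le\inf_{(G,S)}C(G,S)\le2 ,
\]
and they left open both whether the infimum exceeds $1$ and whether some pair has
$C(G,S)<2$.

The exponent $1/3$ in \eqref{eq:var} is attained by polycyclic groups of exponential
growth, by a theorem of Alexopoulos \cite{Ale}. For one walk on the lamplighter
group, Revelle \cite{Rev} found the precise asymptotics of the return probability.
For general groups, Lyons and Oveis Gharan \cite{LO} used spectral embedding to bound
the spectral measure and the return probability in terms of volume growth, with
explicit constants. As far as we know, the optimal constants in Questions 2 and 3
have not been determined before.

\subsection{Our Contributions}

We answer the three questions. The answer to Question 1 is $2$, and the proof is
short. One counts the translates of a path which enter $\Omega$ together with those
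which leave it. This way of gaining a factor $2$ goes back to Babai and Szegedy
\cite{BS}, whose bounds are in terms of the diameter.

Questions 2 and 3 need a different argument. The classical proofs compare a function
with a single distant translate of itself. For $p=2$ such a translate is almost
orthogonal to the function, which accounts for an angle $\pi/2$, whereas the sharp
constant is $\pi$. We use exponential growth to construct a long path in the group
along which \emph{all} pairs of distant translates are almost orthogonal. Along such
a path the problem is one-dimensional, and the constant of an interval appears.

The results are stated in Section \ref{sec:main}. Section \ref{sec:iso} settles
Question 1. In Section \ref{sec:aux} we construct the paths and prove the
one-dimensional inequalities, and in Section \ref{sec:proofs} we combine them.
Section \ref{sec:sharp} shows that the constants are attained, and Section
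\ref{sec:limits} describes what the method leaves open.

\section{Main Results}\label{sec:main}

The first result requires no assumption on the growth.

\begin{theorem}[Isoperimetric inequality]\label{thm:iso}
For every finite non-empty $\Omega\subseteq G$ and every integer $r\ge0$,
\begin{equation}\label{eq:iso}
 \frac{|\partial\Omega|}{|\Omega|}\ge\frac{2}{r+1}\Big(1-\frac{|\Omega|}{V(r)}\Big).
\end{equation}
\end{theorem}

Let $\Fol(n)$ be the least size of a finite non-empty set $\Omega$ with
$|\partial\Omega|\le|\Omega|/n$, and $\Fol(n)=\infty$ if there is no such set.

\begin{corollary}\label{cor:iso}
For every pair $(G,S)$ we have $C(G,S)\ge2$, and
\begin{equation}\label{eq:fol}
 \Fol(n)\ge\frac{V(2n-2)}{2n}\qquad\text{for all }n\ge1 .
\end{equation}
Moreover, $\inf_{(G,S)}C(G,S)=2$.
\end{corollary}

For the remaining results, $G$ has exponential growth and $\mu$ is a symmetric
probability measure with support $S$. Let $1\le p<\infty$ and
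$\mu_*:=\min_{s\in S}\mu(s)$. For $D:S\to[0,\infty)$ we write
$\|D\|_{p,\mu}:=(\sum_s\mu(s)D(s)^p)^{1/p}$.

A \emph{weight} is a function $w:S\to(0,\infty)$ with $w(s)=w(s^{-1})$. The
$w$-length of a word is the sum of the weights of its letters. Let $|g|_w$ be the
least $w$-length of a word representing $g$, and put
\[
 V_w(r):=|\{g\in G:|g|_w\le r\}|,\qquad
 \alpha(w):=\lim_{r\to\infty}\frac{\log V_w(r)}{r}.
\]
The limit exists by Fekete's lemma, because cutting a word in two gives
$V_w(r+r'+K)\le V_w(r+K)V_w(r'+K)$ with $K=\max w$.

\begin{definition}
The \emph{$p$-growth rate} of $\mu$ is
\[
 \alpha_p(\mu):=\inf_w\ \alpha(w)\,\|w\|_{p,\mu},
\]
where the infimum runs over all weights. By homogeneity, it is the infimum of
$\alpha(w)$ over weights with $\|w\|_{p,\mu}=1$.
\end{definition}

\begin{remark}\label{rem:alpha}
We have $\mu_*^{1/p}\alpha\le\alpha_p(\mu)\le\alpha$. The upper bound comes from
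$w\equiv1$. The lower bound follows from $\alpha(w)\ge\alpha/\max w$ and
$\|w\|_{p,\mu}\ge\mu_*^{1/p}\max w$. In particular, $\alpha(w)$ and $\alpha_p(\mu)$
are positive.
\end{remark}

For $f:G\to\R$ let $(\rho_gf)(x):=f(xg)$ and
\[
 \|\nabla f\|_p:=\Big(\sum_{s\in S}\mu(s)\|\rho_sf-f\|_p^p\Big)^{1/p}.
\]
We define two versions of the $\ell^p$ profile,
\[
 \Lambda_p(v):=\inf_{0<|\supp f|\le v}\frac{\|\nabla f\|_p}{\|f\|_p},\qquad
 \Lambda_p^{\max}(v):=\inf_{0<|\supp f|\le v}\ \max_{s\in S}\frac{\|\rho_sf-f\|_p}{\|f\|_p}.
\]
Let $\pi_p$ be the best constant in the inequality
\begin{equation}\label{eq:interval}
 \|U'\|_{L^p(0,1)}\ge\pi_p\|U\|_{L^p(0,1)}
\end{equation}
for Lipschitz functions with $U(0)=U(1)=0$. Then $\pi_1=2$, $\pi_2=\pi$, and
$\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}$ for $p>1$, see \cite{Sch}.

\begin{theorem}[Faber--Krahn inequality]\label{thm:fk}
For $1\le p<\infty$,
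\begin{equation}\label{eq:fk}
 \liminf_{v\to\infty}\ \Lambda_p(v)\log v\ge\pi_p\,\alpha_p(\mu)
 \qquad\text{and}\qquad
 \liminf_{v\to\infty}\ \Lambda_p^{\max}(v)\log v\ge\pi_p\,\alpha .
\end{equation}
\end{theorem}

The Markov operator $P:=\sum_s\mu(s)\rho_s$ is self-adjoint on the real Hilbert
space $\ell^2(G)$. Let $E(I)$ be its spectral projections, and put
\[
 \nu(I):=\langle E(I)\delta_e,\delta_e\rangle,\qquad
 N(\lambda):=\nu\big(\{x:|x|\ge1-\lambda\}\big).
\]
Thus $\nu$ is a probability measure on $[-1,1]$ and $\mu^{*n}(e)=\int x^n\,d\nu(x)$.
We use the convention $\log(1/0)=\infty$.

\begin{theorem}[Spectral measure and return probability]\label{thm:ret}
We have
\begin{equation}\label{eq:spec}
 \liminf_{\lambda\to0^+}\ \sqrt\lambda\,\log\frac1{N(\lambda)}\ge\frac{\pi\,\alpha_2(\mu)}{\sqrt2}
\end{equation}
and
\begin{equation}\label{eq:ret}
 \liminf_{n\to\infty}\ n^{-1/3}\log\frac1{\mu^{*n}(e)}\ge\frac32\big(\pi\,\alpha_2(\mu)\big)^{2/3}.
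\end{equation}
If $e\notin S$, the measure $\mu$ is uniform on $S$, and the Cayley graph is
edge-transitive, then both inequalities hold with $\alpha$ in place of
$\alpha_2(\mu)$.
\end{theorem}

\begin{remark}
For general $\mu$ the rate $\alpha_p(\mu)$ cannot be replaced by $\alpha$. For
example, passing from $\mu$ to $(1-t)\delta_e+t\mu$ does not change $\alpha$, but it
multiplies $\Lambda_p$ by $t^{1/p}$.
\end{remark}

Let $F$ be a finite group of order $q\ge2$, and let $F\wr\Z$ be the lamplighter
group. We identify $F$ with the lamp at the origin and write $t$ for the generator
of $\Z$. The \emph{switch-walk-switch} generating set is
$S=\{at^{\pm1}b:a,b\in F\}$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $G=F\wr\Z$, let $S$ be the switch-walk-switch set, and let $\mu$ be uniform on
$S$. Then the Cayley graph is edge-transitive, $\alpha_p(\mu)=\alpha=\log q$ for all
$p$, and $C(G,S)=2$. Equality holds in \eqref{eq:fk}, \eqref{eq:spec} and
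\eqref{eq:ret}, and the lower limits are limits, taken along even $n$ in
\eqref{eq:ret}.
\end{theorem}

In particular, at the scale $n^{1/3}$, no edge-transitive Cayley graph of growth
rate $\log q$ has slower decay of the return probability than the lamplighter graph.

\section{Proof of the isoperimetric inequality}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
We have $\sum_{g\in G}|\Omega\cap\Omega g^{-1}|=|\Omega|^2$. Hence some $g$ of word
length $k\le r$ satisfies $|\Omega\cap\Omega g^{-1}|\le|\Omega|^2/V(r)$. Write
$g=s_1\cdots s_k$ and $g_i:=s_1\cdots s_i$, with $g_0=e$.

Let $x$ belong to the symmetric difference $\Omega\,\triangle\,\Omega g^{-1}$.
Exactly one endpoint of the path $xg_0,\dots,xg_k$ lies in $\Omega$, so the path has
an edge with exactly one endpoint in $\Omega$. Since $S$ is symmetric, this endpoint
lies in $\partial\Omega$, in whichever direction the edge is crossed. Therefore
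\[
 \Omega\,\triangle\,\Omega g^{-1}\subseteq\bigcup_{i=0}^k(\partial\Omega)g_i^{-1}.
\]
The left side has $2(|\Omega|-|\Omega\cap\Omega g^{-1}|)$ elements, and the right
side has at most $(r+1)|\partial\Omega|$. This gives \eqref{eq:iso}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iso}]
Let $A>1$ and take $r=\Phi(A|\Omega|)$ in \eqref{eq:iso}. Since $V(r)>A|\Omega|$ and
$r\ge\Phi(A)\ge1$, we obtain
\[
 \frac{|\partial\Omega|}{|\Omega|}\ge
 2\Big(1-\frac1A\Big)\frac{\Phi(A)}{\Phi(A)+1}\cdot\frac1{\Phi(A|\Omega|)} .
\]
As $A\to\infty$ we have $\Phi(A)\to\infty$, so $C(G,S)\ge2$. If
$|\partial\Omega|\le|\Omega|/n$, then \eqref{eq:iso} with $r=2n-2$ gives
$1-|\Omega|/V(2n-2)\le1-1/(2n)$, which is \eqref{eq:fol}. The infimum equals $2$ by
Stankov's example \cite{Sta}, which we verify in Section \ref{sec:sharp}.
\end{proof}

\section{Auxiliary Results}\label{sec:aux}

\subsection{Words avoiding a small set}

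By a \emph{subword} we mean a block of consecutive letters. The first lemma says
that a set which is exponentially smaller than the ball of radius $R$ can be avoided
by all long subwords of a word much longer than $R$.

\begin{lemma}\label{lem:avoid}
Let $w$ be a weight, $J\ge1$ and $\delta>0$. There is $R_0=R_0(w,J,\delta)$ with the
following property. If $R\ge R_0$ and $X\subseteq G$ satisfies
$|X|\le e^{(\alpha(w)-\delta)R}$, then there is a word of $w$-length at least $JR$ in
which no subword of $w$-length at least $R$ represents an element of $X$.
\end{lemma}

\begin{proof}
Write $\beta:=\alpha(w)>0$ and $\eta:=\delta/(4J+2)$. Choose $C$ such that
$V_w(r)\le Ce^{(\beta+\eta)r}$ for all $r\ge0$.

Suppose that there is no such word. Let $JR<|g|_w\le(J+1)R$. A shortest word for $g$
has a subword of $w$-length at least $R$ which represents some $x\in X$. Hence
\[
 g=g'xg''\qquad\text{with}\qquad|g'|_w+|g''|_w\le JR .
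\]
Sorting the pairs $(g',g'')$ according to the integer part $k$ of $|g'|_w$, we get
\begin{align*}
 V_w((J+1)R)-V_w(JR)
 &\le|X|\sum_{0\le k\le JR}V_w(k+1)V_w(JR-k)\\
 &\le C^2(JR+1)\,e^{(\beta-\delta)R}\,e^{(\beta+\eta)(JR+1)} .
\end{align*}
Since $\beta>0$, the left side is at least $e^{(\beta-\eta)(J+1)R}$ for large $R$.
Using $(2J+1)\eta=\delta/2$, we arrive at
$e^{\delta R/2}\le C^2e^{\beta+\eta}(JR+1)$. This fails for all $R$ beyond a bound
which depends only on $w$, $J$ and $\delta$.
\end{proof}

In the applications the weight depends on the function under study, so we need a
uniform version. For $D:S\to[0,\infty)$ and a word $\gamma=s_1\cdots s_k$, let
$D(\gamma):=D(s_1)+\dots+D(s_k)$.

\begin{lemma}\label{lem:path}
Fix $1\le p<\infty$, real numbers $c>0$ and $0<a<\alpha_p(\mu)$, and integers
$m,n\ge1$. There is $\theta_0>0$ such that the following holds for all
$0<\theta\le\theta_0$. Suppose that $D:S\to[0,\infty)$ satisfies $D(s)=D(s^{-1})$ and
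$\|D\|_{p,\mu}\le\theta$, and that $X\subseteq G$ satisfies $|X|\le e^{ac/\theta}$.
Then there are words $\gamma_1,\dots,\gamma_n$ such that
\begin{enumerate}
 \item[(i)] $D(\gamma_i)\le c/m$ for $1\le i\le n$;
 \item[(ii)] $\gamma_{i+1}\cdots\gamma_j$ does not represent an element of $X$
 whenever $0\le i<j\le n$ and $j-i\ge m$.
\end{enumerate}
Under the stronger hypothesis $\max D\le\theta$, the same is true for every
$0<a<\alpha$.
\end{lemma}

\begin{proof}
Choose a positive integer $Q$ such that $a':=\alpha_p(\mu)/(1+1/Q)>a$, and define
\[
 w(s):=\frac{\lfloor QD(s)/\theta\rfloor+1}{Q}.
\]
Then $D\le\theta w$ and $w\le D/\theta+1/Q$. It follows that
$\|w\|_{p,\mu}\le1+1/Q$, and hence $\alpha(w)\ge a'$. The values of $w$ are positive
multiples of $1/Q$ bounded by $K:=\mu_*^{-1/p}+1$. So $w$ belongs to a finite family
of weights which does not depend on $D$ or $\theta$.

Put $\delta:=(a'-a)/2$, $h:=c/(m\theta)$ and $R:=m(h-K)=c/\theta-mK$. If $\theta_0$
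is small enough, then
\[
 h\ge2K,\qquad \frac{ac}{\theta}\le(a'-\delta)R,\qquad R\ge R_0(w,2n,\delta)
\]
for every $w$ in the finite family. Lemma \ref{lem:avoid} with $J=2n$ gives a word of
$w$-length at least $2nR\ge nh$ in which no subword of $w$-length at least $R$
represents an element of $X$.

Let $\gamma_1$ be the longest prefix of this word with $w$-length at most $h$. Remove
it, and continue in the same way to obtain $\gamma_2,\dots,\gamma_n$. Before each of
these $n$ steps the remaining $w$-length is at least $h$, so every $\gamma_i$ has
$w$-length between $h-K$ and $h$. The upper bound gives
$D(\gamma_i)\le\theta h=c/m$. The lower bound shows that any $m$ or more consecutive
blocks have total $w$-length at least $R$, which gives (ii).

If $\max D\le\theta$, we repeat the argument with $w\equiv1$, $K=1$ and $a'=\alpha$.
\end{proof}

\subsection{One-dimensional inequalities}

The next two lemmas bound from below the speed of a sequence of unit vectors whose
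distant terms hardly overlap.

\begin{lemma}\label{lem:lp}
Let $1\le p<\infty$ and $0<c<\pi_p$. There are integers $m,n\ge1$ and
$\varepsilon\in(0,1)$ with the following property. If $v_0,\dots,v_n$ are
non-negative unit vectors in $\ell^p(G)$ and $\|\min(v_i,v_j)\|_p\le\varepsilon$
whenever $j-i\ge m$, then
\[
 \max_{1\le i\le n}\|v_i-v_{i-1}\|_p>c/m .
\]
\end{lemma}

\begin{proof}
Choose $m$ so large that $B:=1+(m+1)/\pi_p$ satisfies $1/B>c/m$. We first show that
every sequence $(u_i)_{i\in\Z}$ supported on $m$ consecutive integers satisfies
\begin{equation}\label{eq:discrete}
 \sum_i|u_i|^p\le B^p\sum_i|u_i-u_{i-1}|^p .
\end{equation}
Let $U$ be its piecewise linear interpolation. Then $U$ vanishes outside an interval
of length $m+1$, so $\|U\|_{L^p}\le\frac{m+1}{\pi_p}\|U'\|_{L^p}$ by
\eqref{eq:interval}. The step function equal to $u_i$ on $[i,i+1)$ differs from $U$
by at most $|U'|$ almost everywhere. The triangle inequality now gives
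\eqref{eq:discrete}.

Let $n\ge m$ and $\varepsilon:=(n+1)^{-3}$. Given $v_0,\dots,v_n$ as in the
statement, put $d:=\max_i\|v_i-v_{i-1}\|_p$ and
\[
 b(x):=\max_{j-i\ge m}\min\big(v_i(x),v_j(x)\big),\qquad
 u_i(x):=\big(v_i(x)-b(x)\big)_+\quad(0\le i\le n).
\]
Set $u_i:=0$ for all other $i\in\Z$. Bounding the maximum by a sum, we get
$\|b\|_p\le(n+1)^2\varepsilon=1/(n+1)$. Hence $\|u_i\|_p\ge n/(n+1)$ for
$0\le i\le n$.

For fixed $x$, the definition of $b(x)$ shows that any two indices $i$ with
$u_i(x)>0$ differ by less than $m$. So \eqref{eq:discrete} applies to the sequence
$(u_i(x))_i$. We have $|u_i-u_{i-1}|\le|v_i-v_{i-1}|$ for $1\le i\le n$, while the
two increments at the ends, $u_0$ and $-u_n$, have norm at most $1$. Summing
\eqref{eq:discrete} over $x\in G$, we obtain
\[
 (n+1)\Big(\frac n{n+1}\Big)^p\le B^p\,(nd^p+2).
\]
The resulting lower bound on $d$ tends to $1/B$ as $n\to\infty$. It therefore
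exceeds $c/m$ when $n$ is large enough.
\end{proof}

The spectral embedding does not consist of non-negative functions, so we also need a
version in which disjointness is replaced by orthogonality. For stationary sequences
with exactly orthogonal distant terms, it reduces to Fej\'er's bound \cite{Fej} on
the first coefficient of a non-negative trigonometric polynomial.

\begin{lemma}\label{lem:hilbert}
Let $0<c<\pi$. There are integers $m,n\ge1$ and $\varepsilon\in(0,1)$ with the
following property. If $v_0,\dots,v_n$ are unit vectors in a real Hilbert space and
$|\langle v_i,v_j\rangle|\le\varepsilon$ whenever $j-i\ge m$, then
\[
 \max_{1\le i\le n}\|v_i-v_{i-1}\|>c/m .
\]
\end{lemma}

\begin{proof}
Choose $m$ so large that $M:=m+1$ satisfies $2\sin\frac{\pi}{2M}>c/m$. For an integer
$J\ge3$, let $n:=JM$ and $\varepsilon:=J^{-2}$. Given $v_0,\dots,v_n$ as in the
statement, put $d:=\max_i\|v_i-v_{i-1}\|$ and form the alternating sums
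\[
 z_i:=\sum_{j=0}^{J-1}(-1)^jv_{i+jM},\qquad 0\le i\le M .
\]
Expand $\|z_i\|^2$ and $\|z_i-z_{i-1}\|^2$ as double sums over $j$ and $j'$. The terms
with $j\ne j'$ only involve inner products of vectors whose indices differ by at
least $M-1=m$. Therefore
\begin{equation}\label{eq:z}
 \|z_i\|^2\ge J-1\quad(0\le i\le M),\qquad
 \|z_i-z_{i-1}\|^2\le Jd^2+4\quad(1\le i\le M).
\end{equation}
On the other hand, the sum $z_0+z_M$ telescopes to $v_0+(-1)^{J-1}v_n$, so
$\|z_0+z_M\|\le2$.

If $\phi\in[0,\pi]$ is the angle between non-zero vectors $z$ and $z'$, then
\begin{equation}\label{eq:angle}
 \|z-z'\|^2=\big(\|z\|-\|z'\|\big)^2+4\|z\|\|z'\|\sin^2(\phi/2).
\end{equation}
Applying this to $z_0$ and $-z_M$, we see that the angle between them is at most
$\kappa_J:=2\arcsin\big((J-1)^{-1/2}\big)$. So the angle between $z_0$ and $z_M$ is at
least $\pi-\kappa_J$. By the triangle inequality for angles, there is an $i$ for
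which the angle between $z_{i-1}$ and $z_i$ is at least $(\pi-\kappa_J)/M$. For this
$i$, \eqref{eq:z} and \eqref{eq:angle} give
\[
 Jd^2+4\ge4(J-1)\sin^2\frac{\pi-\kappa_J}{2M}.
\]
The resulting lower bound on $d$ tends to $2\sin\frac\pi{2M}$ as $J\to\infty$. It
therefore exceeds $c/m$ when $J$ is large enough.
\end{proof}

\section{Proof of Theorems \ref{thm:fk} and \ref{thm:ret}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:fk}]
Fix $0<c<\pi_p$ and $0<a<\alpha_p(\mu)$. Take $m,n,\varepsilon$ from Lemma
\ref{lem:lp}, and then $\theta_0$ from Lemma \ref{lem:path}.

Let $\|f\|_p=1$ and $|\supp f|\le v$. Replacing $f$ by $|f|$ does not increase any of
the numbers
\[
 D(s):=\|\rho_sf-f\|_p ,
\]
so we may assume that $f\ge0$. The map $g\mapsto\rho_g$ is a representation by
isometries, and hence $D(s)=D(s^{-1})$. Let
$\theta:=\|D\|_{p,\mu}=\|\nabla f\|_p$. This number is positive because $G$ is
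infinite. Consider the set
\[
 X:=\{g\in G:\|\min(f,\rho_gf)\|_p>\varepsilon\}.
\]
Since
\[
 \sum_{g\in G}\|\min(f,\rho_gf)\|_p^p
 \le\sum_{x\in G}f(x)^p\,|\{g:xg\in\supp f\}|\le v,
\]
we have $|X|\le v\varepsilon^{-p}$.

Suppose that $\theta\le\theta_0$ and $v\varepsilon^{-p}\le e^{ac/\theta}$. Let
$\gamma_1,\dots,\gamma_n$ be the words given by Lemma \ref{lem:path}, let $g_i$ be the
element represented by $\gamma_1\cdots\gamma_i$, with $g_0=e$, and put
$v_i:=\rho_{g_i}f$. By the triangle inequality and (i),
\[
 \|v_i-v_{i-1}\|_p\le D(\gamma_i)\le c/m .
\]
If $j-i\ge m$, then $g_i^{-1}g_j\notin X$ by (ii), and so
\[
 \|\min(v_i,v_j)\|_p=\|\min(f,\rho_{g_i^{-1}g_j}f)\|_p\le\varepsilon .
\]
This contradicts Lemma \ref{lem:lp}. We conclude that
\[
 \Lambda_p(v)\ge\min\Big\{\theta_0,\ \frac{ac}{\log(v\varepsilon^{-p})}\Big\}
 \qquad\text{for all }v\ge1 .
\]
The first inequality in \eqref{eq:fk} follows on letting $v\to\infty$, and then
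$c\to\pi_p$ and $a\to\alpha_p(\mu)$. For the second inequality we take
$\theta:=\max D$ and $0<a<\alpha$, and use the last assertion of Lemma
\ref{lem:path}.
\end{proof}

The usual passage from a Faber--Krahn inequality to a heat kernel bound loses a
constant factor. For this reason we apply the same scheme directly to the spectral
embedding used by Lyons and Oveis Gharan \cite{LO}.

\begin{proof}[Proof of Theorem \ref{thm:ret}]
Fix $0<c<\pi$ and $0<a<\alpha_2(\mu)$. Take $m,n,\varepsilon$ from Lemma
\ref{lem:hilbert}, and then $\theta_0$ from Lemma \ref{lem:path} with $p=2$. Let
$\lambda>0$ be so small that $\theta:=\sqrt{2\lambda}\le\theta_0$. For a sign
$\sigma\in\{1,-1\}$, put
\[
 I:=\{x:\sigma x\ge1-\lambda\},\qquad\tau:=\nu(I).
\]
We claim that
\begin{equation}\label{eq:tau}
 \tau\le\varepsilon^{-2}e^{-ac/\theta}.
\end{equation}

Suppose not. Then $\tau>0$, and we may define
\[
 \xi_g:=\tau^{-1/2}E(I)\delta_g,\qquad
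 \varphi(g):=\tau^{-1}\langle E(I)\delta_e,\delta_g\rangle .
\]
The projection $E(I)$ commutes with left translations. Hence the $\xi_g$ are unit
vectors, $\langle\xi_g,\xi_{g'}\rangle=\varphi(g^{-1}g')$, and
$\varphi(g)=\varphi(g^{-1})$. Moreover,
$\sum_g\varphi(g)^2=\tau^{-2}\|E(I)\delta_e\|^2=\tau^{-1}$. So the set
$X:=\{g:|\varphi(g)|>\varepsilon\}$ satisfies
\[
 |X|\le\varepsilon^{-2}\tau^{-1}<e^{ac/\theta}.
\]
For $s\in S$ let $D(s):=(2-2\sigma\varphi(s))^{1/2}$. Then $D(s)=D(s^{-1})$, and
$\|\xi_{gs}-\sigma\xi_g\|=D(s)$ for every $g$. Since
$P\delta_e=\sum_s\mu(s)\delta_s$, we have
\[
 \|D\|_{2,\mu}^2
 =2-\frac{2\sigma}{\tau}\langle E(I)\delta_e,P\delta_e\rangle
 =\frac2\tau\int_I(1-\sigma x)\,d\nu(x)\le2\lambda=\theta^2 .
\]

Let $\gamma_1,\dots,\gamma_n$ be the words given by Lemma \ref{lem:path}. For
$0\le i\le n$, let $g_i$ be the element represented by $\gamma_1\cdots\gamma_i$, let
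$k_i$ be the number of letters of this word, and put $v_i:=\sigma^{k_i}\xi_{g_i}$.
Moving one letter at a time, we get $\|v_i-v_{i-1}\|\le D(\gamma_i)\le c/m$. If
$j-i\ge m$, then $|\langle v_i,v_j\rangle|=|\varphi(g_i^{-1}g_j)|\le\varepsilon$. This
contradicts Lemma \ref{lem:hilbert}, and \eqref{eq:tau} follows.

Adding \eqref{eq:tau} for the two signs gives
$N(\lambda)\le2\varepsilon^{-2}\exp(-ac/\sqrt{2\lambda})$ for all small $\lambda$.
Since $c<\pi$ and $a<\alpha_2(\mu)$ were arbitrary, this proves \eqref{eq:spec}.

Now let $0<b<\pi\alpha_2(\mu)/\sqrt2$. By \eqref{eq:spec} there is $C$ such that
$N(\lambda)\le Ce^{-b/\sqrt\lambda}$ for all $0<\lambda\le1$. For $k\ge2$ we obtain
\begin{align*}
 \mu^{*k}(e)\le\int|x|^k\,d\nu(x)
 &=\int_0^1k(1-\lambda)^{k-1}N(\lambda)\,d\lambda\\
 &\le Ck\,\sup_{\lambda>0}\ e^{-(k-1)\lambda-b/\sqrt\lambda}
 =Ck\exp\big(-3(b/2)^{2/3}(k-1)^{1/3}\big).
\end{align*}
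As $b\to\pi\alpha_2(\mu)/\sqrt2$, the constant $3(b/2)^{2/3}$ tends to
$\frac32(\pi\alpha_2(\mu))^{2/3}$. This proves \eqref{eq:ret}.

Finally, consider simple random walk on an edge-transitive Cayley graph. Every
automorphism of the graph commutes with $P$, and hence with $E(I)$. So $\varphi$ is
constant on $S$, and $\max D=\|D\|_{2,\mu}\le\theta$. By the last assertion of Lemma
\ref{lem:path}, the whole argument then works for every $0<a<\alpha$.
\end{proof}

\section{Sharpness of the constants}\label{sec:sharp}

The test sets used here are the standard F{\o}lner sets of the lamplighter group;
compare \cite{Rev,Sta}. We include the computations so that the constants can be
matched with those of Section \ref{sec:main}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
An element of $F\wr\Z$ is a pair $(\omega,x)$, where $\omega:\Z\to F$ is a finitely
supported configuration of lamps and $x\in\Z$ is the position of a marker. Right
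multiplication by $at^{\pm1}b$ multiplies the lamp at $x$ by $a$, moves the marker to
$x\pm1$, and multiplies the lamp there by $b$. For $L\ge2$ let
\[
 \Omega_L:=\{(\omega,x):1\le x\le L,\ \supp\omega\subseteq\{1,\dots,L\}\}.
\]
The boundary of $\Omega_L$ consists of its elements with $x\in\{1,L\}$. Thus
\begin{equation}\label{eq:box}
 |\Omega_L|=Lq^L,\qquad |\partial\Omega_L|/|\Omega_L|=2/L .
\end{equation}

\emph{Edge-transitivity.} Since $aS=S$ for $a\in F$, all vertices in a coset $gF$ have
the same neighbours. Hence every permutation of such a coset, extended by the
identity, is an automorphism of the graph. A left translation takes any edge to one
of the form $\{a^{-1},tb\}$ with $a,b\in F$. Permuting the cosets $F$ and $tF$ takes
this edge to $\{e,t\}$.

\emph{Growth rates.} Let $w$ be a weight. Since $w(s)=w(s^{-1})$, the mean of $w$
over the generators $atb$ is $\|w\|_{1,\mu}\le\|w\|_{p,\mu}$. So there is $b\in F$
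such that the mean of $w(atb)$ over $a\in F$ is at most $\|w\|_{p,\mu}$. The $q^k$
words
\[
 (a_1tb)(a_2tb)\cdots(a_ktb),\qquad a_1,\dots,a_k\in F,
\]
represent distinct elements. For $\delta>0$, Markov's inequality shows that at least
$\frac{\delta}{1+\delta}q^k$ of them have $w$-length at most
$(1+\delta)k\|w\|_{p,\mu}$. Therefore $\alpha_p(\mu)\ge\log q$. The same words show
that $V(k)\ge q^k$. Conversely, \eqref{eq:fol} and \eqref{eq:box} give
$V(2k-2)\le2k|\Omega_{2k}|=4k^2q^{2k}$, so $\alpha\le\log q$. By Remark
\ref{rem:alpha}, $\alpha_p(\mu)=\alpha=\log q$.

\emph{Isoperimetry.} Since $V(k)\ge q^k$, we have $\Phi(A|\Omega_L|)\le L+O(\log L)$
for every fixed $A$. Putting $\Omega_L$ into \eqref{eq:csc} and letting $L\to\infty$
gives $c\le2$. Together with the lower bound from Section \ref{sec:iso}, this shows
that $C(G,S)=2$.

\emph{Faber--Krahn inequality.} Let $u:\Z\to\R$ be non-zero and supported in
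$\{1,\dots,L\}$. Define $f(\omega,x):=u(x)$ on $\Omega_L$ and $f:=0$ elsewhere. For
$1\le x<L$, right multiplication by $atb$ maps the part of $\Omega_L$ with marker $x$
bijectively onto the part with marker $x+1$. Consequently, for every $s\in S$,
\begin{equation}\label{eq:test}
 \frac{\|\rho_sf-f\|_p^p}{\|f\|_p^p}
 =\frac{\sum_{x\in\Z}|u(x+1)-u(x)|^p}{\sum_{x\in\Z}|u(x)|^p}.
\end{equation}
Take $u(x)=U(x/(L+1))$ for $1\le x\le L$, where $U\ne0$ is as in
\eqref{eq:interval}. By H\"older's inequality, the numerator is at most
$(L+1)^{1-p}\|U'\|_{L^p}^p$. The denominator is $(1+o(1))(L+1)\|U\|_{L^p}^p$. Given
$v$, choose the largest $L$ with $Lq^L\le v$, so that $L\sim\log v/\log q$. Taking the
infimum over $U$, we get
\[
 \limsup_{v\to\infty}\Lambda_p(v)\log v
 \le\limsup_{v\to\infty}\Lambda_p^{\max}(v)\log v\le\pi_p\log q .
\]

\emph{Spectral measure and return probability.} Take $u(x)=\sin\frac{\pi x}{L+1}$ for
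$1\le x\le L$, and rescale the corresponding function $f$ so that $\|f\|_2=1$. By
\eqref{eq:test},
\[
 \langle f-Pf,f\rangle=\tfrac12\|\nabla f\|_2^2=1-\cos\frac\pi{L+1}\le\frac{\pi^2}{2L^2}.
\]
Given $\delta>0$ and a small $\lambda>0$, let
$L:=\lceil\pi\sqrt{(1+\delta)/(2\lambda)}\,\rceil$ and $I:=[1-\lambda,1]$. Then
$\langle f-Pf,f\rangle\le\lambda/(1+\delta)$. Markov's inequality for the spectral
measure of $f$, followed by the triangle and Cauchy--Schwarz inequalities, gives
\[
 \frac{\delta}{1+\delta}\le\|E(I)f\|_2^2\le\|f\|_1^2\,\nu(I)\le Lq^L\,N(\lambda).
\]
Letting $\lambda\to0$ and then $\delta\to0$, we obtain
\[
 \limsup_{\lambda\to0^+}\sqrt\lambda\,\log\frac1{N(\lambda)}\le b_0:=\frac{\pi\log q}{\sqrt2}.
\]
For even $n$ we have $\mu^{*n}(e)\ge(1-\lambda)^nN(\lambda)$. The choice
$\lambda=(b_0/(2n))^{2/3}$ yields
\[
 \log\frac1{\mu^{*n}(e)}\le\big(3(b_0/2)^{2/3}+o(1)\big)n^{1/3}
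 =\Big(\frac32(\pi\log q)^{2/3}+o(1)\Big)n^{1/3}.
\]
These upper bounds match the lower bounds in Theorems \ref{thm:fk} and
\ref{thm:ret}.
\end{proof}

\section{Limitations of the Method}\label{sec:limits}

\begin{remark}
The constants are optimal as universal constants. For an individual pair $(G,\mu)$ the
inequalities can be strict. For instance, their left sides are infinite when $G$ is
not amenable. We do not classify the pairs for which equality holds.
\end{remark}

\begin{remark}
Theorem \ref{thm:iso} is explicit at every scale, but Theorems \ref{thm:fk} and
\ref{thm:ret} are only asymptotic. The threshold in Lemma \ref{lem:avoid} depends on
how quickly $r^{-1}\log V_w(r)$ approaches its limit, and we have no general estimate
for this. The lemma also uses that the limit is positive, so the argument does not
address Questions 2 and 3 for groups of intermediate growth.
\end{remark}

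\end{document}
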